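\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\R}^n}
\newcommand{\Mnn}{{\mathbb M}^{n{\times}n}_{sym}}
\newcommand{\MD}{{\mathbb M}^{n{\times}n}_D}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hn}{{\mathcal H}^{n-1}}
\newcommand{\LL}{{\mathcal L}}
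\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\St}{{\mathcal S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\ol}{\overline}
\newcommand{\dual}[2]{\langle #1|#2\rangle}

\title[Perfect plasticity on Lipschitz domains]
{Quasistatic evolution in perfect plasticity on Lipschitz domains:
sharp conditions on the loads and on the Dirichlet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the quasistatic evolution problem of Prandtl--Reuss plasticity has a solution whenever the applied forces stay below the kinematic limit load, and has none if they exceed it. The body is any bounded Lipschitz domain in $\Rn$, the Dirichlet part is any nonempty open subset of its boundary, and no spatial regularity is required of the material. If the interface between the Dirichlet and Neumann parts has Hausdorff dimension less than $n-1$, the stress-strain duality extends across it, and our hypothesis is equivalent to the usual safe-load condition, imposed at each time separately. This threshold is sharp. We construct a smooth domain, an interface of zero surface measure, and smooth forces which satisfy the uniform safe-load condition but admit no evolution.
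\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} perfect plasticity, quasistatic evolution, mixed boundary conditions, Lipschitz domains, limit load, stress-strain duality.

\noindent{\bf 2020 Mathematics Subject Classification:} 74C05 (49J45, 74G65, 28A78)
}
\tableofcontents

\section{Introduction}

This paper concerns the existence of quasistatic evolutions for a linearly elastic, perfectly plastic body under mixed boundary conditions. We ask which assumptions on the geometry and on the applied forces are really needed.

The body occupies a domain $\Om\subset\Rn$, $n\ge2$. The unknowns are the displacement $u$, the elastic and plastic strains $e$ and $p$, and the stress $\sigma$. The deviator $\sigma_D$ is confined to a compact convex set $K$ of trace free matrices. In classical form the equations are
\begin{itemize}
\item[(cf1)] $Eu=e+p$ and $\tr p=0$ in $\Om$, and $u=w$ on $\Ga_0$,
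\item[(cf2)] $\sigma=\C e$ and $\sigma_D\in K$,
\item[(cf3)] $-\div\sigma=f$ in $\Om$, and $\sigma\nu=g$ on $\Ga_1$,
\item[(cf4)] $\dot p$ belongs to the normal cone $N_K(\sigma_D)$.
\end{itemize}
Here $\Ga_0$ is relatively open in $\partial\Om$ and $\Ga_1:=\partial\Om\setminus\ol\Ga_0$. We call $S:=\ol\Ga_0\setminus\Ga_0$ the \emph{interface}, and we write $\dual{\LL}{u}$ for the work of the forces $f$ and $g$.

The first existence results are due to Johnson \cite{Joh} and Suquet \cite{Suq}. Dal Maso, DeSimone, and Mora \cite{DDM} placed the problem within the energetic theory of rate-independent processes \cite{MM}. In their formulation $u\in BD(\Om)$, $e\in L^2$, and $p$ is a measure on $\Om\cup\Ga_0$. The set of triples satisfying a relaxed form of (cf1) is denoted by $A(w)$. A quasistatic evolution is defined by a global stability condition and an energy balance, written in terms of the elastic energy $\QQ(e)$ and the dissipation $\HH(p)$ (Definition~\ref{def:qs}). Their main result \cite[Theorem~4.5]{DDM} gives an evolution when $\partial\Om$ and $S$ are manifolds of class $C^2$ and a \emph{uniform safe-load condition} holds. This condition asks for stress fields $\varrho(t)$ which satisfy (cf3), depend on $t$ in an absolutely continuous way, and whose deviators stay inside $K$ at a fixed distance from $\partial K$.

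Smoothness enters through the duality of Kohn and Temam \cite{KT}, which gives a meaning to the product of a stress and a plastic strain. Francfort and Giacomini \cite{FG} proved existence for multiphase bodies with Lipschitz boundary in the absence of forces; forces are discussed in \cite[Remark~2.9]{FG}. They also extended the duality to Lipschitz domains away from $S$. Its validity across $S$ was left as a hypothesis, called \emph{admissibility}, which they verified in particular geometries. The resulting theorem for homogeneous bodies, with general forces and with the flow rule, is stated in \cite[Definition~2.1 and Theorem~2.2]{BF}. It assumes both admissibility and the uniform safe-load condition. Later papers keep restrictions at the interface. In \cite{BL} the set $S$ is finite if $n=2$, and the hypotheses of \cite{KT} are used if $n=3$. In \cite{BGM} both $S$ and the nearby part of $\partial\Om$ are of class $C^2$. In another direction, Solombrino \cite{Sol} treated very general yield sets $K(x)$ by defining the dissipation through duality, and we adopt this idea.

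We allow any bounded Lipschitz domain, any nonempty relatively open $\Ga_0$, and any $\C(x)$ and $K(x)$ with uniform bounds. The size of a load is measured by
$$
\theta(\LL):=\sup\{\dual{\LL}{v}:\ (v,0,q)\in A(0),\ \HH(q)\le1\}\,,
$$
the reciprocal of the kinematic collapse multiplier of limit analysis. Our main result (Theorem~\ref{main}) states that \emph{every stable initial state generates a quasistatic evolution if $\theta(\LL(t))<1$ for every $t$, and that no evolution exists if $\theta(\LL(t))>1$ for some $t$.} Neither inequality can be made weak: for one and the same load with $\theta=1$, evolutions exist for some boundary displacements and not for others (Theorem~\ref{ex:limit}).

We then compare this hypothesis with the safe-load condition. We prove that \emph{admissibility holds whenever the Hausdorff dimension of $S$ is less than $n-1$} (Theorem~\ref{interface}). In that case $\theta(\LL)<1$ is equivalent to the existence of a safe stress field (Corollary~\ref{safe}). Hence \cite[Theorem~4.5]{DDM} holds, for instance, for every Lipschitz polyhedron clamped on any set of faces, and for many fractal interfaces. Moreover, neither a uniform margin nor any time regularity of $\varrho(t)$ is needed. The condition on the dimension cannot be replaced by $\hn(S)=0$. Under that assumption the statement of \cite[Theorem~4.5]{DDM} becomes false, even for a smooth domain and smooth forces (Theorem~\ref{ex:null}). Throughout we keep the pressure-insensitive yield criteria of \cite{DDM}.

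The proof of the main result rests on a localization property (Proposition~\ref{localization}): a stress which satisfies the duality estimate in integrated form satisfies it also as an inequality between measures on $\Rn$, whatever $S$ may be. Stresses of stable states are of this kind, and this yields the lower semicontinuity of the incremental problems. For the theorem on the interface the difficulty is that neither the pressure nor the displacement is bounded. We construct cut-off functions around $S$ which are adapted to both. The counterexample uses a singular measure of Kahane \cite{Kah} as a reaction force concentrated on~$S$.

In the same generality we prove that all evolutions are absolutely continuous and that the stress is unique (Section~\ref{sec:reg}), and we derive the flow rule (Section~\ref{sec:rate}). The counterexamples are in Section~\ref{sec:ex}.

\section{Notation and preliminary results}

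\subsection{Mathematical preliminaries}{\ }

\medskip\noindent{\bf Measures and matrices.}
We set $n':=n/(n-1)\le2$. The symbol $\|\cdot\|_r$ denotes the $L^r$ norm. The total variation norm on the space $M_b$ of bounded measures is also written $\|\cdot\|_1$. The Lebesgue density of a measure $\mu$ is $\mu^a$, and $\dual{\cdot}{\cdot}$ stands for duality products. The spaces of symmetric and of trace free symmetric matrices are $\Mnn$ and $\MD$. We write $\xi_D:=\xi-\frac1n(\tr\xi)I$, and $a\odot b$ for the symmetric part of $a\otimes b$. The canonical basis of $\Rn$ is $\ve_1,\dots,\ve_n$. The constant $C$ may change from line to line.

\medskip\noindent{\bf Functions with bounded deformation.}
Let $U$ be a bounded connected Lipschitz open set. We use the following facts (see \cite[Chapter~II]{Tem} and \cite{Bab}). The space $BD(U)$ embeds continuously into $L^{n'}(U;\Rn)$. For every $v\in BD(U)$ there is an infinitesimal rigid motion $v_U$ such that
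\begin{equation}\label{korn}
\|v-v_U\|_{n',U}\le C\,|Ev|(U)\,,
\end{equation}
where $C$ is invariant under translations and dilations of $U$. The trace operator is bounded from $BD(U)$ into $L^1(\partial U;\Rn)$, and Green's formula holds. If $v_k\to v$ in $L^1(U;\Rn)$ and $|Ev_k|(U)\to|Ev|(U)$, then the traces converge in $L^1(\partial U;\Rn)$. If $\Ga\subset\partial U$ is nonempty and relatively open, then $\|v\|_{1,\Ga}+\|Ev\|_1$ is an equivalent norm on $BD(U)$.

\medskip\noindent{\bf The divergence equation.}
By Bogovski\u\i's theorem (\cite{Bog}, \cite[Section~III.3]{Gal}) there is a linear operator $\BB$ such that, for every $1<r<\infty$ and every $h\in L^r(U)$ with zero mean,
\begin{equation}\label{bog}
\BB h\in W^{1,r}_0(U;\Rn)\,,\qquad \div\BB h=h\,,\qquad \|\nabla\BB h\|_r\le C_r\|h\|_r\,.
\end{equation}

\subsection{Mechanical preliminaries}{\ }

\medskip\noindent{\bf The reference configuration.}
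The set $\Om\subset\Rn$ is open, bounded, and connected, with Lipschitz boundary and outer normal $\nu$. The set $\Ga_0\subset\partial\Om$ is nonempty and relatively open. We put
$$
\Ga_1:=\partial\Om\setminus\ol\Ga_0\,,\qquad S:=\ol\Ga_0\setminus\Ga_0\,,\qquad \Ga_*:=\partial\Om\setminus\Ga_0=\Ga_1\cup S\,.
$$
Nothing is assumed on $S$ unless explicitly stated; it may have positive surface measure. Let $\Phi$ be the set of smooth functions $\varphi\colon\Rn\to[0,1]$ which vanish near the compact set $\Ga_*$. We fix a sequence $\varphi_j\in\Phi$ with $\varphi_j=1$ on $\{\dist(\cdot,\Ga_*)\ge1/j\}$.

\medskip\noindent{\bf The set of admissible stresses.}
For every $x\in\Om$ let $K(x)\subset\MD$ be closed and convex, with
$$
\{\xi\in\MD:|\xi|\le r_K\}\subset K(x)\subset\{\xi\in\MD:|\xi|\le R_K\}
$$
for two constants $0<r_K\le R_K<\infty$. The set
$$
\K(\Om):=\{\sigma\in L^2(\Om;\Mnn):\sigma_D(x)\in K(x)\hbox{ for a.e. }x\in\Om\}
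$$
is closed and convex in $L^2$. When $K$ does not depend on $x$, its support function is denoted by $H$, and $H(q)$ is the measure $H(q/|q|)|q|$.

\medskip\noindent{\bf The elasticity tensor.}
The operators $\C(x)\colon\Mnn\to\Mnn$ are symmetric, measurable in $x$, uniformly bounded, and uniformly positive definite. We set $\QQ(e):=\frac12\dual{\C e}{e}$.

\medskip\noindent{\bf Forces and boundary displacements.}
A \emph{load} is a pair $\LL=(f,g)$ with $f\in L^n(\Om;\Rn)$ and $g\in L^\infty(\Ga_*;\Rn)$. We set $\|\LL\|:=\|f\|_n+\|g\|_\infty$ and
$$
\dual{\LL}{v}:=\int_\Om f\cdot v\,dx+\int_{\Ga_*}g\cdot v\,d\hn\,.
$$
As in \cite{DDM}, the data $f(t)$, $g(t)$, $w(t)$ are absolutely continuous on $[0,T]$ with values in $L^n(\Om;\Rn)$, $L^\infty(\Ga_*;\Rn)$, $H^1(\Om;\Rn)$. The derivative $\dot g$ is taken in the weak$^*$ sense (see \cite[Theorem~7.1]{DDM}). We define
$$
V(t):=\int_0^t\{\|\dot\LL(s)\|+\|E\dot w(s)\|_2\}\,ds\,.
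$$

\subsection{Stress and strain}
For $w\in H^1(\Om;\Rn)$ let $A(w)$ be the set of triples $(u,e,p)$ in $BD(\Om)\times L^2(\Om;\Mnn)\times M_b(\Om\cup\Ga_0;\MD)$ such that
$$
Eu=e+p\ \hbox{ in }\Om\,,\qquad p=(w-u)\odot\nu\,\hn\ \hbox{ on }\Ga_0\,.
$$
We write $Z:=A(0)$, so that $(u,e,p)\in A(w)$ if and only if $(u-w,e-Ew,p)\in Z$. The components of $z\in Z$ are always called $(v,\eta,q)$, with the same indices as $z$. Let $\|z\|:=\|\eta\|_2+\|q\|_1$. Since $|a|\le\sqrt2\,|a\odot\nu|$, we have
\begin{equation}\label{normZ}
\|v\|_{BD(\Om)}+\|v\|_{n'}+\|v\|_{1,\partial\Om}\le C\|z\|\,.
\end{equation}
By Green's formula, a triple belongs to $Z$ if and only if
\begin{equation}\label{green}
\int_{\Om\cup\Ga_0}\tau:dq=-\dual{\tau}{\eta}-\dual{\div\tau}{v}\qquad\hbox{for every }\tau\in C^\infty_c(\Rn\setminus\Ga_*;\Mnn)\,.
\end{equation}
We write $z_k\wto z$ if $z_k$ is bounded in $Z$, $v_k\wto v$ weakly in $L^{n'}$, $\eta_k\wto\eta$ weakly in $L^2$, and $q_k\wto q$ weakly$^*$ in $M_b(\Om\cup\Ga_0;\MD)$. By (\ref{normZ}) and (\ref{green}), every bounded sequence in $Z$ has a subsequence converging in this sense to an element of $Z$, and the convergence of $q_k$ follows from that of $v_k$ and $\eta_k$. The norm is lower semicontinuous for this convergence.

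\medskip\noindent{\bf The pressure.}
Let
$$
\Sigma(\Om):=\{\sigma\in L^2(\Om;\Mnn):\div\sigma\in L^n(\Om;\Rn),\ \sigma_D\in L^\infty(\Om;\MD)\}\,.
$$
The following estimate is standard.

\begin{lemma}\label{pressure}
Let $\sigma\in\Sigma(\Om)$ and $\pi:=\frac1n\tr\sigma$. Let $U\subset\Om$ be a connected Lipschitz open set, and let $\pi_U$ be the mean of $\pi$ on $U$. Then
$$
\|\pi-\pi_U\|_{n,U}\le C\,{\rm diam}(U)\,(\|\sigma_D\|_\infty+\|\div\sigma\|_n)\,,
$$
where $C$ is invariant under translations and dilations of $U$. In particular $\sigma\in L^n(\Om;\Mnn)$.
\end{lemma}

\begin{proof}
For $h\in L^\infty(U)$ let $b:=\BB(h-h_U)$. Then
$$
\int_U(\pi-\pi_U)h\,dx=\int_U\pi\div b\,dx=-\int_U\div\sigma\cdot b\,dx-\int_U\sigma_D:Eb\,dx\,.
$$
We conclude by (\ref{bog}) with $r=n'$, duality, and scaling.
\end{proof}

\noindent{\bf Stress-strain duality.}
We say that $\sigma\in\Sigma(\Om)$ is \emph{in equilibrium with $\LL$} if
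\begin{equation}\label{equil}
\dual{\sigma}{E\psi}=\dual{\LL}{\psi}\qquad\hbox{for every }\psi\in C_c^\infty(\Rn\setminus\ol\Ga_0;\Rn)\,.
\end{equation}
This is the distributional form of (cf3). For such a $\sigma$ and for $z\in Z$ we define, as in \cite{FG}, a distribution on $\Rn$ by
\begin{equation}\label{pairing}
\dual{[\sigma_D:q]}{\varphi}:=\dual{\LL}{\varphi v}-\dual{\sigma}{\varphi\eta+v\odot\nabla\varphi}\,,\qquad\varphi\in C^\infty(\Rn)\,.
\end{equation}
It is well defined by Lemma~\ref{pressure}. The notation omits the dependence on $\LL$, $v$, and $\eta$. Its value at $\varphi=1$ is denoted by
$$
\dual{\sigma_D}{q}:=\dual{\LL}{v}-\dual{\sigma}{\eta}\,.
$$
The next lemma is essentially due to Francfort and Giacomini \cite[Section~6]{FG}; see also \cite[Section~3]{BL}. We include a proof.

\begin{lemma}\label{away}
Let $\sigma\in\Sigma(\Om)$ be in equilibrium with $\LL$. Suppose that $\sigma_D$ takes values in a compact convex set $K_0\subset\MD$ containing $0$, with support function $H_0$. Then
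$$
\dual{[\sigma_D:q]}{\varphi}\le\int_{\Om\cup\Ga_0}H_0(\varphi\,q/|q|)\,d|q|
$$
for every $z\in Z$ and every $\varphi\in C^\infty(\Rn)$ which vanishes near $S$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\varphi$ is supported in a ball $B$ with the following two properties. First, $2B\cap\partial\Om$ is contained either in $\Ga_0$ or in $\Ga_1$. Second, there is a nonempty open cone $\Lambda$ such that $x+h\in\Om$ for all $x\in\ol\Om\cap2B$ and all small $h\in\Lambda$. Let $y:=\varphi v$ and $\xi:=\varphi\eta+v\odot\nabla\varphi$, extended by zero outside $\Om$. Both belong to $L^{n'}$. The subscript $\e$ denotes convolution with a mollifier supported in $\Lambda\cap B(0,\e)$ in the case of $\Ga_0$, and in $(-\Lambda)\cap B(0,\e)$ in the case of $\Ga_1$.

In the first case $y_\e\in C_c^\infty(\Om;\Rn)$, and $Ey=\xi+\varphi q$ in $\Rn$ by (\ref{green}). In the second case $y_\e$ vanishes near $\ol\Ga_0$, and its values in $\Om$ involve only the values of $y$ in $\Om$. Thus $|Ey_\e|(\Om)\le|Ey|(\Om)$, and the traces of $y_\e$ converge in $L^1$ to the inner trace of $y$. In both cases $\dual{\LL}{y_\e}\to\dual{\LL}{y}$ and $Ey_\e=\xi_\e+(\varphi q)_\e$ in $\Om$. By (\ref{equil}) and Jensen's inequality,
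$$
\dual{\LL}{y_\e}-\dual{\sigma}{\xi_\e}=\int_\Om\sigma_D:(\varphi q)_\e\,dx\le\int_{\Om\cup\Ga_0}H_0(\varphi\,q/|q|)\,d|q|\,.
$$
Since $\sigma\in L^n$ and $\xi_\e\to\xi$ in $L^{n'}$, we can pass to the limit.
\end{proof}

For an arbitrary interface we need a stronger notion of equilibrium.

\begin{definition}
A field $\sigma\in L^2(\Om;\Mnn)$ \emph{balances} the load $\LL$ if there is a constant $c$ such that
\begin{equation}\label{balance}
|\dual{\LL}{v}-\dual{\sigma}{\eta}|\le c\,\|q\|_1\qquad\hbox{for every }z\in Z\,.
\end{equation}
\end{definition}

In the proof of the next result we use (\ref{bog}) to restore the constraint on the trace after a cut-off. Corrections of this type also occur in density results for Hencky plasticity \cite{Mor}.

\begin{proposition}[Localization]\label{localization}
If $\sigma$ balances $\LL$, then $\sigma\in\Sigma(\Om)$ and $\sigma$ is in equilibrium with $\LL$. Moreover, for every $z\in Z$ the distribution $[\sigma_D:q]$ is a measure, and
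\begin{equation}\label{KT}
|[\sigma_D:q]|\le\|\sigma_D\|_\infty|q|\qquad\hbox{on }\Rn\,.
\end{equation}
\end{proposition}

\begin{proof}
Testing (\ref{balance}) with $(\psi,E\psi,0)$ gives (\ref{equil}), and hence $-\div\sigma=f$. Testing it with $(0,-\xi,\xi)$, where $\xi\in L^2(\Om;\MD)$, gives $\|\sigma_D\|_\infty\le c$. Thus $\sigma\in\Sigma(\Om)\subset L^n(\Om;\Mnn)$.

Fix $z\in Z$ and $\varphi\in C^\infty(\Rn)$, and let $\xi:=\varphi\eta+v\odot\nabla\varphi\in L^{n'}$. Choose $\xi_j\in L^2(\Om;\Mnn)$ with $\xi_j\to\xi$ in $L^{n'}$ and $\int_\Om\tr(\xi_j-\xi)\,dx=0$. Then $b_j:=\BB\tr(\xi_j-\xi)$ tends to $0$ in $W_0^{1,n'}$. The field $r_j:=Eb_j+\xi-\xi_j$ is trace free and tends to $0$ in $L^1$, and
$$
(\varphi v+b_j,\ \xi_j,\ \varphi q+r_j)\in Z\,.
$$
We apply (\ref{balance}) to this triple and let $j\to\infty$. This gives $|\dual{[\sigma_D:q]}{\varphi}|\le c\int|\varphi|\,d|q|$. Hence $[\sigma_D:q]$ is a measure concentrated on $\Om\cup\Ga_0$. This set does not meet $S$, so (\ref{KT}) follows from Lemma~\ref{away} with $K_0$ a ball.
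\end{proof}

\noindent{\bf The dissipation.}
Let $\Sigma_c(\Om)$ be the set of all $\tau\in\Sigma(\Om)$ which vanish near $\Ga_*$. Such a field is in equilibrium with the load $(-\div\tau,0)$, and accordingly we write
\begin{equation}\label{compactpair}
\dual{\tau_D}{q}=-\dual{\div\tau}{v}-\dual{\tau}{\eta}\,.
\end{equation}
This expression is continuous in $(v,\eta)\in L^{n'}\times L^2$. It equals $\dual{[\tau_D:q]}{\varphi_j}$ for large $j$, so its modulus is at most $\|\tau_D\|_\infty\|q\|_1$ by Lemma~\ref{away}. In particular it depends on $z$ only through $q$. If $\sigma\in\Sigma(\Om)$ and $\varphi\in\Phi$, then $\varphi\sigma\in\Sigma_c(\Om)$. If, in addition, $\sigma$ is in equilibrium with $\LL$, then
\begin{equation}\label{product}
\dual{\varphi\sigma_D}{q}=\dual{[\sigma_D:q]}{\varphi}\,.
\end{equation}

Following the idea of \cite{Sol}, on the space $\Pi:=\{q:(v,\eta,q)\in Z\}$ of plastic strains we define
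\begin{equation}\label{defH}
\HH(q):=\sup\{\dual{\tau_D}{q}:\tau\in\Sigma_c(\Om)\cap\K(\Om)\}\,.
\end{equation}
This functional is subadditive and positively homogeneous. For smooth $\tau$ the product (\ref{compactpair}) equals $\int\tau:dq$ by (\ref{green}). Therefore
$$
r_K\|q\|_1\le\HH(q)\le R_K\|q\|_1\,.
$$
If $K$ does not depend on $x$, then $\HH$ is the dissipation used in \cite{DDM}:
\begin{equation}\label{Hint}
\HH(q)=\int_{\Om\cup\Ga_0}H(q/|q|)\,d|q|\,.
\end{equation}
Indeed, Lemma~\ref{away} gives the inequality $\le$. Conversely, the integral is the supremum of $\int\tau:dq$ over all $\tau\in C_c^\infty(\Rn\setminus\Ga_*;K)$, by \cite[(2.8)]{DDM} and approximation.

\section{Duality across the interface}

In this section we show that equilibrium and balance coincide when the interface is small. In the terminology of \cite{FG} and \cite{BF}, all these configurations are admissible.

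\begin{theorem}\label{interface}
Assume that $\dim_HS<n-1$. If $\sigma\in\Sigma(\Om)$ is in equilibrium with $\LL$, then $\sigma$ balances $\LL$. In particular (\ref{KT}) holds for every $z\in Z$.
\end{theorem}

The proof depends on the following lemma.

\begin{lemma}\label{cutoff}
Let $S\subset\partial\Om$ be a compact set with $\dim_HS<n-1$, let $\sigma\in\Sigma(\Om)$, and let $v\in BD(\Om)$. There are smooth functions $\zeta_j\colon\Rn\to[0,1]$, each equal to $1$ near $S$, such that $\zeta_j\to0$ pointwise on $\Rn\setminus S$ and
$$
\int_\Om|\sigma|\,|v|\,|\nabla\zeta_j|\,dx\to0\,.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the geometric setting.}
If the lemma holds for finitely many sets, with functions $\zeta_j^i$, then it holds for their union, with $1-\prod_i(1-\zeta_j^i)$. We may therefore work in a small piece of a boundary chart. After a rigid motion and a dilation the situation is as follows. There is an $L$-Lipschitz function $\gamma$ on $\R^{n-1}$ such that $S$ is the graph of $\gamma$ over a compact subset $S'$ of $Q_0:=[0,1)^{n-1}$. Setting $d(x):=x_n-\gamma(x')$ and $M:=1+6L\sqrt n$, the set $\Om$ coincides with $\{d>0\}$ in the region $\{x'\in5Q_0,\ |d|<4M\}$. Here $\lambda Q$ denotes the concentric dilate of a cube $Q$.

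We use half-open dyadic cubes $P\subset3Q_0$ of side $l_P=2^{-k_P}\le1$, centre $c_P$, and measure $|P|=l_P^{n-1}$. The parent of $P$ is $\hat P$. On $3P$ we have $|\gamma-\gamma(c_P)|\le Ml_P/4$. Consider the boxes
$$
U_P:={\rm int}(3P)\times\big(\gamma(c_P)+\tfrac12Ml_P,\ \gamma(c_P)+3Ml_P\big)\,.
$$
They are translated dilates of a single box. On $U_P$ we have $Ml_P/4<d<4Ml_P$, so the boxes lie in $\Om$ and have bounded overlap. Moreover $U_P\supset\{x'\in P,\ Ml_P\le d\le2Ml_P\}$.

For $Q\subset Q_0$ let $\PP(Q)$ be the family of dyadic cubes $P\subset3Q$ with $l_P\le l_Q$. Then
$$
D_Q:=\{x'\in3Q,\ 0<d<2Ml_Q\}\subset\bigcup_{P\in\PP(Q)}U_P\,.
$$
We define
$$
a_Q:=\frac1{(k_Q+1)\,l_Q^n}\int_{D_Q}|\sigma|\,|v|\,dx\,.
$$
In the rest of the proof the constants may depend on $\sigma$ and $v$.

\smallskip
\emph{Step 2: a maximal estimate.} We claim that
\begin{equation}\label{maximal}
\int_{Q_0}\ \sup_{Q\ni x'}a_Q\ dx'<\infty\,.
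\end{equation}
Let $\e_P:=|Ev|(U_P)$, so that $\sum_P\e_P<\infty$. By (\ref{korn}) and Lemma~\ref{pressure} there are rigid motions $v_P$ and numbers $\pi_P$ such that
$$
\|v-v_P\|_{n',U_P}\le C\e_P\,,\qquad\|\sigma-\pi_PI\|_{n,U_P}\le Cl_P\,.
$$
Suppose that $P'=\hat P$, or that $P'\subset3P$ and $l_{P'}=l_P$. Then $U_P\cap U_{P'}$ contains the box
$$
{\rm int}(P)\times\big(\gamma(c_P)+\tfrac32Ml_P,\ \gamma(c_P)+\tfrac52Ml_P\big)\,.
$$
Comparing on this box we get $|\pi_P-\pi_{P'}|\le C$, and consequently
\begin{equation}\label{logsigma}
\|\sigma\|_{n,U_P}\le C(k_P+1)\,l_P\,.
\end{equation}
Since $v_P-v_{P'}$ is affine, the same comparison gives $|v_P-v_{P'}|\le C(\e_P+\e_{P'})/|P|$ at all points whose distance from $U_P$ is at most a fixed multiple of $l_P$.

Let $Q\subset Q_0$ and $P\in\PP(Q)$. We pass from $P$ through its ancestors to a cube of side $l_Q$, then to $Q$, and then through the ancestors of $Q$ to $Q_0$. For each cube $P'$ of this chain, $U_P$ lies within distance $Cl_{P'}$ of $U_{P'}$. Adding the estimates along the chain we obtain
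$$
\|v\|_{n',U_P}\le C|P|\Big(b_Q+\sum_{P\subset P'\in\PP(Q)}\frac{\e_{P'}}{|P'|}\Big)\,,\qquad b_Q:=1+\sum_{Q\subset Q'\subset Q_0}\frac{\e_{Q'}}{|Q'|}\,.
$$
We first sum over the cubes $P\in\PP(Q)$ with $k_P=k_Q+i$, and then over $i\ge0$. By H\"older's inequality and (\ref{logsigma}),
\begin{align*}
\int_{D_Q}|\sigma||v|\,dx&\le C(k_Q+1)\,l_Q\sum_{i\ge0}(i+1)2^{-i}\Big(|Q|b_Q+\sum_{P'\in\PP(Q),\ k_{P'}\le k_Q+i}\e_{P'}\Big)\\
&\le C(k_Q+1)\,l_Q\,(|Q|b_Q+\tilde\e_Q)\,,
\end{align*}
where $\tilde\e_Q:=\sum_{P\in\PP(Q)}(l_P/l_Q)^{1/2}\e_P$. Since $\e_Q\le\tilde\e_Q$, it follows that
$$
\sup_{Q\ni x'}a_Q\le C\Big(1+\sum_{Q\ni x'}\frac{\tilde\e_Q}{|Q|}\Big)\,.
$$
A given $P$ belongs to $\PP(Q)$ for at most $3^{n-1}$ cubes $Q$ of each side $l_Q\ge l_P$. Hence $\sum_Q\tilde\e_Q\le C\sum_P\e_P<\infty$, which proves (\ref{maximal}).

\smallskip
\emph{Step 3: a weighted covering.}
Let $m_Q$ be the maximum of $1$ and of the numbers $a_{Q'}$ with $Q\subset Q'\subset Q_0$. From now on we consider only cubes $Q\subsetneq Q_0$. Since $D_Q\subset D_{\hat Q}$, we have $m_{\hat Q}\le m_Q\le2^nm_{\hat Q}$. By telescoping and by (\ref{maximal}),
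\begin{equation}\label{entropy}
\sum_Q|Q|\,m_Q\log\frac{m_Q}{m_{\hat Q}}\le2^n\sum_Q|Q|\,(m_Q-m_{\hat Q})<\infty\,.
\end{equation}
Fix $\delta>0$ with $\dim_HS'<n-1-2\delta$. There is a family $\mathcal G$ of dyadic cubes such that $\sum_{Q\in\mathcal G}|Q|\,l_Q^{-2\delta}<\infty$ and each point of $S'$ lies in infinitely many cubes of $\mathcal G$. It suffices to take the union, over $j\ge1$, of coverings for which this sum is at most $2^{-j}$. Let $\mathcal G':=\{Q\in\mathcal G:m_Q\le l_Q^{-\delta}\}$ and
$$
\omega_Q:=\frac1{k_Q}\log\frac{m_Q}{m_{\hat Q}}+1_{\mathcal G'}(Q)\ge0\,.
$$
From (\ref{entropy}) and the inequality $k_Q+1\le Cl_Q^{-\delta}$ we get
\begin{equation}\label{cost}
\sum_Q\omega_Q\,(k_Q+1)\,|Q|\,m_Q<\infty\,.
\end{equation}
On the other hand,
\begin{equation}\label{diverge}
\sum_{Q\ni x'}\omega_Q=\infty\qquad\hbox{for every }x'\in S'\,.
\end{equation}
Indeed, let $Q_k$ be the cube of side $2^{-k}$ containing $x'$, and suppose that the sum is finite. Then $\sum_k\frac1k(\log m_{Q_k}-\log m_{Q_{k-1}})$ converges, so $\frac1k\log m_{Q_k}\to0$ by Kronecker's lemma. Thus $m_{Q_k}\le2^{\delta k}$ for large $k$. Infinitely many $Q_k$ then belong to $\mathcal G'$, a contradiction.

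\smallskip
\emph{Step 4: the cut-off functions.}
Choose smooth functions $\zeta_Q\ge0$, equal to $1$ on the graph of $\gamma$ over $Q$, supported in $\{x'\in3Q,\ |d|<2Ml_Q\}$, and with $|\nabla\zeta_Q|\le C/l_Q$. By (\ref{diverge}) and compactness, for every $j$ there is a finite family $\mathcal F_j$ of cubes meeting $S'$, with $k_Q\ge j$, such that $\sum_{Q\in\mathcal F_j}\omega_Q\zeta_Q>1$ on $S$. Let $\beta\colon\R\to[0,1]$ be smooth, with $\beta(0)=0$ and $\beta=1$ on $[1,\infty)$, and set
$$
\zeta_j:=\beta\Big(\sum_{Q\in\mathcal F_j}\omega_Q\zeta_Q\Big)\,.
$$
Then $\zeta_j=1$ near $S$, and $\zeta_j$ vanishes at distance greater than $C2^{-j}$ from $S$. Finally,
$$
\int_\Om|\sigma||v||\nabla\zeta_j|\,dx\le C\sum_{k_Q\ge j}\omega_Q\,(k_Q+1)\,|Q|\,a_Q\,,
$$
and this tends to $0$ by (\ref{cost}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interface}]
Fix $z\in Z$ and let $\zeta_j$ be given by Lemma~\ref{cutoff}. Since $\hn(S)=0$, formula (\ref{pairing}) and dominated convergence give $\dual{[\sigma_D:q]}{\zeta_j}\to0$. By Lemma~\ref{away} we have $|\dual{[\sigma_D:q]}{1-\zeta_j}|\le\|\sigma_D\|_\infty\|q\|_1$. In the limit we obtain (\ref{balance}).
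\end{proof}

\section{The minimum problem}

We return to an arbitrary interface. Given a load $\LL$, a datum $w\in H^1(\Om;\Rn)$, and $p_0\in\Pi$, we study the problem
\begin{equation}\label{minp}
\min_{(u,e,p)\in A(w)}\{\QQ(e)+\HH(p-p_0)-\dual{\LL}{u}\}\,.
\end{equation}

\subsection{The Euler conditions}
Let $\St(\LL)$ be the set of all $\sigma\in L^2(\Om;\Mnn)$ such that
\begin{equation}\label{stable}
\HH(q)+\dual{\sigma}{\eta}-\dual{\LL}{v}\ge0\qquad\hbox{for every }z\in Z\,.
\end{equation}
If $(u,e,p)$ solves (\ref{minp}), then $\C e\in\St(\LL)$. To see this, compare with $(u,e,p)+\e z$, use the subadditivity of $\HH$, and let $\e\to0^+$. When $p=p_0$ the converse holds by the convexity of $\QQ$.

\begin{proposition}\label{euler}
A field $\sigma$ belongs to $\St(\LL)$ if and only if $\sigma\in\K(\Om)$ and $\sigma$ balances $\LL$. In this case, for every $z\in Z$,
\begin{equation}\label{supformula}
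\HH(q)+\dual{\sigma}{\eta}-\dual{\LL}{v}=\sup\{\dual{\varphi(\tau-\sigma)_D}{q}:\ \varphi\in\Phi,\ \tau\in\Sigma(\Om)\cap\K(\Om)\}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma\in\St(\LL)$. Applying (\ref{stable}) to $\pm z$ we get (\ref{balance}) with $c=R_K$. Applying it to $(0,-\xi,\xi)$ we get
$$
\dual{\sigma}{\xi}\le\HH(\xi)\le\sup_{\tau\in\K(\Om)}\dual{\tau}{\xi}\qquad\hbox{for every }\xi\in L^2(\Om;\MD)\,.
$$
Hence $\sigma\in\K(\Om)$ by the separation theorem.

Conversely, suppose that $\sigma\in\K(\Om)$ balances $\LL$. By (\ref{product}) and (\ref{KT}) we have $\dual{\varphi_j\sigma_D}{q}\to\dual{\sigma_D}{q}$. Take $\varphi$ and $\tau$ as in (\ref{supformula}). For large $j$ we have $\varphi\le\varphi_j$, so $\varphi\tau+(\varphi_j-\varphi)\sigma\in\Sigma_c(\Om)\cap\K(\Om)$ by convexity. Using this field in (\ref{defH}) and letting $j\to\infty$ we find
$$
\dual{\varphi(\tau-\sigma)_D}{q}\le\HH(q)-\dual{\sigma_D}{q}\,.
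$$
On the other hand, if $\tau\in\Sigma_c(\Om)\cap\K(\Om)$, then $\dual{\varphi_j(\tau-\sigma)_D}{q}$ tends to $\dual{\tau_D}{q}-\dual{\sigma_D}{q}$. This proves (\ref{supformula}). The choice $\varphi=0$ gives (\ref{stable}).
\end{proof}

\subsection{The limit load}
Recall that
$$
\theta(\LL):=\sup\{\dual{\LL}{v}:\ (v,0,q)\in Z,\ \HH(q)\le1\}\,.
$$
The function $\theta$ is subadditive and positively homogeneous, and $0\le\theta(\LL)\le C\|\LL\|$ by (\ref{normZ}). Hence it is continuous. Part (b) of the next theorem is a version of the duality of limit analysis (compare \cite{Tem} and \cite{SHRR}). What matters here is that it produces a stress which balances the load.

\begin{theorem}\label{limit}
Let $\LL$ be a load.
\begin{itemize}
\item[(a)] There is a constant $C$, independent of $\LL$, such that for every $z\in Z$
$$
\dual{\LL}{v}\le\theta(\LL)\,\HH(q)+C\|\LL\|\,\|\eta\|_2\,.
$$
\item[(b)] The set $\St(\LL)$ is nonempty if and only if $\theta(\LL)\le1$.
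\item[(c)] If $\theta(\LL)\le1$, then $z\mapsto\HH(q)-\dual{\LL}{v}$ is lower semicontinuous with respect to the convergence $z_k\wto z$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $Y:=\{\eta:(v,\eta,q)\in Z\}$. We claim that for every $\eta\in Y$ there is $z'=(v',\eta,q')\in Z$ with $\|z'\|\le C\|\eta\|_2$. Let $m:=\int_\Om\tr\eta\,dx$. If $m=0$, take $v':=\BB\tr\eta$ and $q':=Ev'-\eta$. If $m$ does not vanish identically on $Y$, fix once and for all $z_*\in Z$ with $\int_\Om\tr\eta_*\,dx=1$. Then apply the previous construction to $\eta-m\eta_*$ and add $mz_*$. This proves the claim.

For $z\in Z$ the triple $z-z'$ has zero elastic strain. Therefore
$$
\dual{\LL}{v}\le\theta(\LL)\,\HH(q-q')+\dual{\LL}{v'}\le\theta(\LL)\,\HH(q)+C\|\LL\|\,\|\eta\|_2\,.
$$

(b) If $\St(\LL)$ is nonempty, then (\ref{stable}) with $\eta=0$ gives $\theta(\LL)\le1$. Conversely, let $\theta(\LL)\le1$, and for $\eta\in Y$ set
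$$
J(\eta):=\inf\{\HH(q)-\dual{\LL}{v}:(v,\eta,q)\in Z\}\,.
$$
By (a) and by the claim, $|J(\eta)|\le C\|\eta\|_2$. Since $J$ is sublinear, the Hahn--Banach theorem gives $\sigma\in L^2(\Om;\Mnn)$ with $-\dual{\sigma}{\eta}\le J(\eta)$ on $Y$. This is (\ref{stable}).

(c) Take $\sigma\in\St(\LL)$. By (\ref{supformula}) and (\ref{compactpair}), the functional is a supremum of linear functionals which are continuous on $L^{n'}\times L^2$.
\end{proof}

\begin{corollary}\label{safe}
Assume that $\dim_HS<n-1$. Then $\St(\LL)$ consists of all $\sigma\in\Sigma(\Om)\cap\K(\Om)$ in equilibrium with $\LL$. Moreover, $\theta(\LL)<1$ if and only if there are $\varrho\in\Sigma(\Om)$ in equilibrium with $\LL$ and $\alpha>0$ such that
\begin{equation}\label{safeload}
\varrho_D(x)+\xi\in K(x)\qquad\hbox{for a.e. }x\in\Om\hbox{ and all }\xi\in\MD\hbox{ with }|\xi|\le\alpha\,.
\end{equation}
\end{corollary}

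\begin{proof}
The first assertion follows from Theorem~\ref{interface} and Propositions~\ref{localization} and~\ref{euler}. If (\ref{safeload}) holds and $\lambda:=1+\alpha/R_K$, then $\lambda\varrho\in\St(\lambda\LL)$, so $\theta(\LL)\le1/\lambda<1$. Conversely, if $\theta(\LL)<s<1$, choose $\sigma\in\St(\LL/s)$. Then $\varrho:=s\sigma$ satisfies (\ref{safeload}) with $\alpha=(1-s)r_K$.
\end{proof}

\subsection{Existence of a minimizer}

\begin{theorem}\label{minimizer}
If $\theta(\LL)<1$, then problem (\ref{minp}) has a solution.
\end{theorem}

\begin{proof}
Fix $(u_0,e_0,p_0)\in A(w)$ and write $(u,e,p)=(u_0,e_0,p_0)+z$. We have to minimize $\QQ(e_0+\eta)+\HH(q)-\dual{\LL}{v}$ over $Z$. Minimizing sequences are bounded by Theorem~\ref{limit}(a), and the functional is lower semicontinuous by Theorem~\ref{limit}(c).
\end{proof}

\section{Quasistatic evolution}

\subsection{Definition of quasistatic evolution}
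For $p\colon[0,T]\to\Pi$ let $\D_\HH(p;s,t)$ be the supremum of $\sum_j\HH(p(t_j)-p(t_{j-1}))$ over all subdivisions of $[s,t]$. We use the notion introduced in \cite[Definition~4.2]{DDM}.

\begin{definition}\label{def:qs}
A triple $(u,e,p)\in A(w(t))$ is \emph{stable at time $t$} if it solves (\ref{minp}) with $w=w(t)$, $\LL=\LL(t)$, and $p_0=p$. A map $t\mapsto(u(t),e(t),p(t))$, with stress $\sigma(t):=\C e(t)$, is a \emph{quasistatic evolution} if
\begin{itemize}
\item[(qs1)] $(u(t),e(t),p(t))$ is stable at time $t$ for every $t\in[0,T]$;
\item[(qs2)] $t\mapsto p(t)$ has bounded variation, and for every $t\in[0,T]$
\begin{multline*}
\QQ(e(t))+\D_\HH(p;0,t)-\dual{\LL(t)}{u(t)}=\QQ(e(0))-\dual{\LL(0)}{u(0)}\\
+\int_0^t\{\dual{\sigma}{E\dot w}-\dual{\LL}{\dot w}-\dual{\dot\LL}{u}\}\,ds\,.
\end{multline*}
\end{itemize}
\end{definition}

It is convenient to work with $z(t):=(u(t)-w(t),e(t)-Ew(t),p(t))\in Z$. We define on $Z$
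$$
\dual{\ell(t)}{z}:=\dual{\LL(t)}{v}-\dual{\C Ew(t)}{\eta}\,,\qquad G_t(z):=\HH(q)-\dual{\ell(t)}{z}\,.
$$
Then $|\dual{\dot\ell(t)}{z}|\le C\dot V(t)\|z\|$ for a.e.\ $t$, and hence
\begin{equation}\label{Gcont}
|G_t(z)-G_s(z)|\le C\,|V(t)-V(s)|\,\|z\|\,.
\end{equation}
By the Euler conditions, (qs1) means that $\sigma(t)\in\St(\LL(t))$, that is,
\begin{equation}\label{qs1z}
F_t(\tilde z):=\dual{\C\eta(t)}{\tilde\eta}+G_t(\tilde z)\ge0\qquad\hbox{for every }\tilde z\in Z\,.
\end{equation}
Subtracting the increment of $\QQ(Ew(t))-\dual{\LL(t)}{w(t)}$ from both sides, the balance in (qs2) becomes
\begin{equation}\label{qs2z}
\QQ(\eta(t))+\D_\HH(q;0,t)-\dual{\ell(t)}{z(t)}=\QQ(\eta(0))-\dual{\ell(0)}{z(0)}-\int_0^t\dual{\dot\ell}{z}\,ds\,.
\end{equation}
We write $\Delta$ for the increment of a function between two times $s\le t$, and $\Delta_j$ for its increment on the interval $[s_{j-1},s_j]$ of a subdivision.

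\begin{remark}\label{bounded}
If (qs1) holds, then $F_s(\Delta z)+F_t(-\Delta z)\ge0$. This gives
$$
2\QQ(\Delta\eta)\le2R_K\|\Delta q\|_1+C\,\Delta V\,\|\Delta z\|\,.
$$
If moreover $q$ has bounded variation, then $z$ is bounded, and continuous outside a countable set. So the integrals in (qs2) and (\ref{qs2z}) are well defined.
\end{remark}

For a subdivision $0=s_0<\dots<s_m=t$ we consider the quantity
\begin{equation}\label{residual}
\begin{aligned}
\mathcal R&:=\QQ(\eta(t))-\QQ(\eta(0))+\sum_jG_{s_{j-1}}(\Delta_jz)\\
&\phantom{:}=\sum_j\{F_{s_{j-1}}(\Delta_jz)+\QQ(\Delta_j\eta)\}\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{criterion}
Let $z\colon[0,T]\to Z$ be absolutely continuous. If $\mathcal R\to0$ as the mesh of the subdivision of $[0,t]$ tends to $0$, then (\ref{qs2z}) holds.
\end{lemma}

\begin{proof}
Choose subdivisions with vanishing mesh such that $\sum_j\HH(\Delta_jq)\to\D_\HH(q;0,t)$. Summation by parts gives
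$$
\sum_j\dual{\ell(s_{j-1})}{\Delta_jz}=\dual{\ell(t)}{z(t)}-\dual{\ell(0)}{z(0)}-\sum_j\int_{s_{j-1}}^{s_j}\dual{\dot\ell(s)}{z(s_j)}\,ds\,.
$$
We conclude by passing to the limit in the first expression for $\mathcal R$.
\end{proof}

\subsection{The existence result}
We can now state our main theorem.

\begin{theorem}\label{main}
Let $\Om$ be a bounded Lipschitz domain and let $\Ga_0$ be any nonempty relatively open subset of $\partial\Om$.
\begin{itemize}
\item[(a)] Suppose that $\theta(\LL(t))<1$ for every $t\in[0,T]$. Then every triple $(u_0,e_0,p_0)$ which is stable at time $0$ is the initial value of a quasistatic evolution.
\item[(b)] If $\theta(\LL(t))>1$ for some $t\in[0,T]$, there is no quasistatic evolution.
\item[(c)] If $\dim_HS<n-1$, the hypothesis of {\rm(a)} holds if and only if, for each $t$ separately, $\LL(t)$ is in equilibrium with a stress field satisfying (\ref{safeload}) for some $\alpha=\alpha(t)>0$.
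\end{itemize}
\end{theorem}

Part (b) follows from Theorem~\ref{limit}(b), since there is no stable state at time $t$. Part (c) is Corollary~\ref{safe}. From here to the end of Section~\ref{sec:rate} we assume the hypothesis of (a). Stable initial states then exist by Theorem~\ref{minimizer}. By continuity $\max_t\theta(\LL(t))<1$, so Theorem~\ref{limit}(a) gives $\alpha_0>0$ and $C$ such that
\begin{equation}\label{coercive}
G_t(z)\ge\alpha_0\|q\|_1-C\|\eta\|_2\qquad\hbox{for all }t\in[0,T]\hbox{ and }z\in Z\,.
\end{equation}

We use the incremental scheme of \cite{DDM}. Fix subdivisions $0=t_k^0<\dots<t_k^k=T$ whose mesh tends to $0$, and set
$$
\omega_k:=\max_i\,\big(V(t_k^i)-V(t_k^{i-1})\big)\to0\,.
$$
Starting from $(u_0,e_0,p_0)$, let $(u_k^i,e_k^i,p_k^i)$ solve (\ref{minp}) with data $w(t_k^i)$, $\LL(t_k^i)$, and $p_k^{i-1}$. Let $z_k^i$ be the corresponding element of $Z$, and put $z_k(t):=z_k^i$ for the largest $i$ with $t_k^i\le t$.

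\subsection{The discrete estimates}
The idea of estimating the time regularity already at the discrete level is taken from \cite{Sol2}. When $k$ is fixed we omit it, and we write $\delta z^i:=z^i-z^{i-1}$ and $\delta V^i:=V(t^i)-V(t^{i-1})$.

\begin{lemma}\label{discrete}
We have
\begin{align}
\dual{\C\eta^i}{\tilde\eta}+G_{t^i}(\tilde z)&\ge0\qquad\hbox{for }i\ge0\hbox{ and every }\tilde z\in Z\,,\label{d1}\\
\dual{\C\eta^i}{\delta\eta^i}+G_{t^i}(\delta z^i)&=0\qquad\hbox{for }i\ge1\,.\label{d2}
\end{align}
Moreover $\|\delta z^i\|\le C\,\delta V^i$ for all large $k$, with $C$ independent of $i$ and $k$.
\end{lemma}

\begin{proof}
Inequality (\ref{d1}) is the Euler condition. The increment $\delta z^i$ minimizes $z\mapsto\QQ(\eta^{i-1}+\eta)+G_{t^i}(z)$, and comparison with $(1\pm\e)\delta z^i$ gives (\ref{d2}). From (\ref{d2}) and (\ref{coercive}) we get
\begin{equation}\label{d3}
\|\delta z^i\|\le C(1+\|\eta^i\|_2)\|\delta\eta^i\|_2\,.
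\end{equation}
We now use (\ref{d1}) at step $i-1$ with $\tilde z=\delta z^i$, together with (\ref{d2}) and (\ref{Gcont}):
$$
2\QQ(\delta\eta^i)\le G_{t^{i-1}}(\delta z^i)-G_{t^i}(\delta z^i)\le C\,\delta V^i\,\|\delta z^i\|\,.
$$
With (\ref{d3}) this gives $\|\delta\eta^i\|_2\le C_1(1+\|\eta^i\|_2)\,\delta V^i$. If $C_1\omega_k\le\frac12$, it follows that
$$
1+\|\eta^i\|_2\le(1+\|\eta^{i-1}\|_2)\exp(2C_1\delta V^i)\,.
$$
Hence $\|\eta^i\|_2$ is uniformly bounded, and the last assertion follows from (\ref{d3}).
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Lemma~\ref{discrete} we have $\|\Delta z_k\|\le C(\Delta V+\omega_k)$ for large $k$. A diagonal argument gives a subsequence such that $z_k(t)\wto z(t)$ for $t$ in a countable dense set. By the estimate, the convergence extends to every $t\in[0,T]$. The limit satisfies $\|\Delta z\|\le C\Delta V$, so it is absolutely continuous, and it takes the prescribed initial value. Passing to the limit in (\ref{d1}), with $\tilde z$ fixed, we obtain (\ref{qs1z}).

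Fix $t$ and a subdivision $(s_j)$ of $[0,t]$. If $s_{j-1}<t_k^i\le s_j$, then (\ref{d2}), (\ref{Gcont}), and the convexity of $\QQ$ give
$$
\QQ(\eta_k^i)-\QQ(\eta_k^{i-1})+G_{s_{j-1}}(\delta z_k^i)\le C\,\Delta_jV\,\delta V_k^i\,.
$$
We sum over $i$ and use the subadditivity of $G_s$:
$$
\QQ(\eta_k(t))-\QQ(\eta(0))+\sum_jG_{s_{j-1}}(\Delta_jz_k)\le C\max_j\Delta_jV\,.
$$
By Theorem~\ref{limit}(c) we can let $k\to\infty$, and we find $\mathcal R\le C\max_j\Delta_jV$. On the other hand $\mathcal R\ge0$ by (\ref{qs1z}) and (\ref{residual}). Lemma~\ref{criterion} now gives the energy balance.
\end{proof}

\section{Regularity and uniqueness results}\label{sec:reg}

We extend \cite[Theorems~5.2 and~5.9]{DDM} to the present setting.

\subsection{Regularity}

\begin{theorem}\label{regularity}
Every quasistatic evolution is absolutely continuous with values in $BD(\Om)\times L^2(\Om;\Mnn)\times M_b(\Om\cup\Ga_0;\MD)$. More precisely, there is a constant $C$ such that for all $s\le t$
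\begin{equation}\label{AC}
\|\Delta z\|\le C\,\Delta V\,,\qquad F_s(\Delta z)+F_t(\Delta z)\le C(\Delta V)^2\,.
\end{equation}
\end{theorem}

\begin{proof}
We take the difference of (\ref{qs2z}) at the times $t$ and $s$, and use $\HH(\Delta q)\le\D_\HH(q;s,t)$. This gives
\begin{equation}\label{increment}
\QQ(\Delta\eta)+F_s(\Delta z)\le\int_s^t\dual{\dot\ell(r)}{z(t)-z(r)}\,dr\,.
\end{equation}
Fix $[a,b]\subset[0,T]$. Let $h:=V(b)-V(a)$, and let $m$ be the supremum of $\|\Delta z\|$ for $a\le s\le t\le b$. By Remark~\ref{bounded}, $m$ and $\|\eta(s)\|_2$ are bounded independently of the interval. Both terms on the left of (\ref{increment}) are nonnegative, so each is at most $Chm$. By (\ref{coercive}) we also have $\alpha_0\|\Delta q\|_1\le F_s(\Delta z)+C\|\Delta\eta\|_2$. Therefore
$$
m\le C(hm+\sqrt{hm})\le C\sqrt{hm}\,,
$$
that is, $m\le Ch$. This is the first inequality in (\ref{AC}). The second follows from (\ref{increment}) and from $F_t(\Delta z)\le F_s(\Delta z)+2\QQ(\Delta\eta)+C\Delta V\|\Delta z\|$.
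\end{proof}

\subsection{Uniqueness of stress and elastic strain}
We deduce uniqueness from an error estimate for the scheme. For estimates of this type see already \cite{Joh2}.

\begin{theorem}\label{uniqueness}
Let $t\mapsto(u(t),e(t),p(t))$ be a quasistatic evolution, and let $e_k^i$ be obtained from the incremental scheme with the same initial elastic strain. Then
$$
\max_i\|e_k^i-e(t_k^i)\|_2\le C\,\omega_k^{1/2}\,.
$$
In particular $e(t)$ and $\sigma(t)$ are uniquely determined by $e(0)$.
\end{theorem}

\begin{proof}
Let $d^i:=e^i-e(t^i)=\eta^i-\eta(t^i)$, and let $\Delta$ denote increments on $[t^{i-1},t^i]$. From (\ref{d2}) and $F_{t^i}(\delta z^i)\ge0$ we get $\dual{\C d^i}{\delta\eta^i}\le0$. From (\ref{d1}) with $\tilde z=\Delta z$ and from (\ref{AC}) we get $-\dual{\C d^i}{\Delta\eta}\le C(\delta V^i)^2$. Adding these inequalities,
$$
\QQ(d^i)-\QQ(d^{i-1})\le\dual{\C d^i}{d^i-d^{i-1}}\le C\,\omega_k\,\delta V^i\,.
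$$
Since $d^0=0$, the estimate follows by summation. Uniqueness follows by comparing two evolutions with the same discrete solutions.
\end{proof}

\section{Equivalent formulations in rate form}\label{sec:rate}

Let $z\colon[0,T]\to Z$ be absolutely continuous, and let $W(t)$ be its total variation on $[0,t]$. At a.e.\ $t$ the function $W$ is differentiable, and so is $(v,\eta)$ in the reflexive space $L^{n'}\times L^2$. At such a time the difference quotients of $z$ are bounded in $Z$. Hence they converge weakly to some $\dot z(t)\in Z$, with $\|\dot z(t)\|\le\dot W(t)$. Its third component is $\dot p(t)$, and the duality products below refer to this triple.

\begin{theorem}\label{rate}
A map $t\mapsto(u(t),e(t),p(t))\in A(w(t))$ is a quasistatic evolution if and only if it is absolutely continuous, $\sigma(t)\in\St(\LL(t))$ for every $t$, and for a.e.\ $t$ one of the following equivalent conditions holds:
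\begin{itemize}
\item[(a)] $\HH(\dot p(t))=\dual{\sigma_D(t)}{\dot p(t)}$;
\item[(b)] $\dual{\varphi(\sigma(t)-\tau)_D}{\dot p(t)}\ge0$ for all $\varphi\in\Phi$ and $\tau\in\Sigma(\Om)\cap\K(\Om)$.
\end{itemize}
If $K$ does not depend on $x$, they are also equivalent to
\begin{itemize}
\item[(c)] $H(\dot p(t))=[\sigma_D(t):\dot p(t)]$ as measures on $\Rn$,
\end{itemize}
and they imply that $\dot p^a(t,x)\in N_K(\sigma_D(t,x))$ for a.e.\ $x\in\Om$.
\end{theorem}

The condition $\sigma(t)\in\St(\LL(t))$ always implies the stress constraint and (cf3). By Corollary~\ref{safe} it is equivalent to them when $\dim_HS<n-1$.

\begin{proof}
Condition (a) says that $F_t(\dot z(t))=0$. It is equivalent to (b) by (\ref{supformula}).

Consider a quasistatic evolution. By (\ref{AC}) we have $F_s(\Delta z)\le C(\Delta V)^2$. We divide by $t-s$ and let $t\to s^+$. Theorem~\ref{limit}(c) gives $F_s(\dot z(s))\le0$ for a.e.\ $s$, and equality holds by (\ref{qs1z}).

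Conversely, assume absolute continuity, (\ref{qs1z}), and (a). For a.e.\ $r\in[s,t]$,
$$
F_s(\dot z(r))=F_s(\dot z(r))-F_r(\dot z(r))\le C(\Delta V+\Delta W)\,\dot W(r)\,.
$$
By (\ref{supformula}), $F_s$ is a supremum of continuous linear functionals on $L^{n'}\times L^2$. Integrating each of them we get $0\le F_s(\Delta z)\le C(\Delta V+\Delta W)\Delta W$. By (\ref{residual}) we have $\mathcal R\to0$, and Lemma~\ref{criterion} gives the energy balance.

Suppose now that $K$ is constant, and write $\sigma=\sigma(t)$, $q=\dot p(t)$. By Lemma~\ref{away} and (\ref{KT}), the measure $H(q)-[\sigma_D:q]$ is nonnegative on $\Rn$. By (\ref{Hint}) its mass is $\HH(q)-\dual{\sigma_D}{q}$, so (a) and (c) are equivalent. Finally, let $\xi\in L^2(\Om;\MD)$ and apply (\ref{KT}) to $\dot z(t)-(0,-\xi,\xi)$. We obtain
$$
|[\sigma_D:q]^a-\sigma_D:\xi|\le R_K|q^a-\xi|\qquad\hbox{a.e. in }\Om\,.
$$
Letting $\xi\to q^a$ in $L^1$ we find $[\sigma_D:q]^a=\sigma_D:q^a$. Thus (c) gives $H(q^a)=\sigma_D:q^a$ a.e., which is the normality rule.
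\end{proof}

\section{Optimality of the hypotheses}\label{sec:ex}

In this section $K$ and $\C$ are constant.

\subsection{An interface of measure zero}
The assumption $\dim_HS<n-1$ in Theorems~\ref{interface} and~\ref{main}(c) cannot be replaced by $\hn(S)=0$.

\begin{theorem}\label{ex:null}
For every $n\ge2$ and every $K$ there exist a $C^\infty$ domain $\Om$, a relatively open set $\Ga_0$ with $S=\partial\Ga_0=\partial\Ga_1$ and $\hn(S)=0$, a load $\LL=(0,g)$ with $g$ smooth and vanishing near $\ol\Ga_0$, and a field $\varrho\in\Sigma(\Om)$, such that $\|\varrho_D\|_\infty\le r_K/2$,
\begin{equation}\label{H1equil}
\dual{\varrho}{E\psi}=\dual{\LL}{\psi}\qquad\hbox{for every }\psi\in H^1(\Om;\Rn)\hbox{ with }\psi=0\hbox{ on }\Ga_0\,,
\end{equation}
and $\theta(\LL)>1$. Consequently the data $w(t)=0$ and $\LL(t)=t\LL$, $t\in[0,1]$, satisfy the uniform safe-load condition of \cite{DDM} with $\varrho(t)=t\varrho$, and the zero state is stable at time $0$, but there is no quasistatic evolution.
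\end{theorem}

\begin{proof}
\emph{Step 1: Kahane's measure.}
We recall the construction of \cite{Kah}. The intervals of generation $k$ are $[i4^{-k},(i+1)4^{-k})$, $i\in\mathbb Z$. Let $h_0:=1_{[0,1)}$. If $h_k=a\ge1$ on an interval of generation $k$, then $h_{k+1}$ takes the values $a-1$, $a+1$, $a+1$, $a-1$ on its four quarters, in this order. Where $h_k=0$ we set $h_{k+1}=0$.

Then $0\le h_k\le k+1$. The difference $h_{k+1}-h_k$ is bounded by $1$ and has zero mean on each interval of generation $k$. Hence $h_k$ converges weakly$^*$ to a probability measure. By induction, the values of $h_k$ on adjacent intervals of generation $k$ differ by at most $2$. On $[0,1)$ the sequence $h_k$ is a simple random walk stopped at $0$, so the measure of $\{h_k>0\}$ tends to $0$.

For $y>0$ let $j=j(y)$ be the least nonnegative integer with $4^{-j}\le y$. If $\psi$ is Lipschitz and supported in $[-L,L]$, then for all $s\in\R$ and all $k$
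\begin{equation}\label{kahane}
\Big|\int h_k(s-y\xi)\psi(\xi)\,d\xi-h_{j\wedge k}(s)\int\psi(\xi)\,d\xi\Big|\le C_L\,{\rm Lip}(\psi)\,.
\end{equation}
Indeed, for $j\le i<k$ the difference $h_{i+1}-h_i$ contributes at most $C_L{\rm Lip}(\psi)4^{-i}/y$, and the oscillation of $h_{j\wedge k}$ on $[s-Ly,s+Ly]$ is at most $C_L$.

\smallskip
\emph{Step 2: the stress field.}
Write $x=(x',y)$ and $x'=(x_1,x'')$. Let $\chi\in C_c^\infty((0,1)^{n-2})$ be nonnegative with integral $1$, and set $\mu_k(x'):=h_k(x_1)\chi(x'')$. If $n=2$, we omit $x''$ and take $\chi=1$. Let $\phi\in C_c^\infty(\R^{n-1})$ be radial and nonnegative, with $\int\phi\,d\xi=1$ and $\int\xi_1^2\phi\,d\xi=1$. Fix $L$ such that $\supp\phi\subset B(0,L)$. For $y>0$ define
$$
\varrho_k(x',y):=\int_{\R^{n-1}}\mu_k(x'-y\xi)\,(\xi,1)\otimes(\xi,1)\,\phi(\xi)\,d\xi\,.
$$
For each $\xi$ the integrand is a uniaxial stress which is constant along its own direction $(\xi,1)$. Hence $\div\varrho_k=0$.

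Our choice of $\phi$ gives $\int(\xi,1)\otimes(\xi,1)\phi\,d\xi=I$. We apply (\ref{kahane}) in the variable $\xi_1$, and then replace $\chi(x''-y\xi'')$ by $\chi(x'')$, with an error at most $C(j+1)y$. For $y$ in a bounded set we obtain
$$
|\varrho_k(x',y)-\mu_{j\wedge k}(x')I|\le C\,,
$$
uniformly in $k$. Thus $|(\varrho_k)_D|\le C$ and $|\varrho_k|\le C(1+|\log y|)$.

Let $\Om$ be a bounded $C^\infty$ domain with
$$
(-L-1,L+2)^{n-1}\times(0,1)\subset\Om\subset\{y>0\}\,.
$$
The fields $\varrho_k$ are convolutions of $\mu_k$ with a kernel which is smooth for $y>0$. They converge locally uniformly in $\{y>0\}$ to a smooth field $\varrho$, and they converge in $L^2(\Om)$ by dominated convergence. Hence $\varrho\in\Sigma(\Om)$.

Let $g_k:=\varrho_k\nu$ and $g:=\varrho\nu$ on $\partial\Om\cap\{y>0\}$, and let both be $0$ on the rest of $\partial\Om$. These functions vanish for $y<1$, so $g$ is smooth and $g_k\to g$ uniformly. Since $\varrho_k$ is bounded and $\varrho_k(\cdot,y)\to\mu_kI$ in $L^1$ as $y\to0$, we have
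\begin{equation}\label{greenk}
\dual{\varrho_k}{E\psi}=\int_{\partial\Om}g_k\cdot\psi\,d\hn-\int\mu_k(x')\,\psi_n(x',0)\,dx'
\end{equation}
for every $\psi\in H^1(\Om;\Rn)$. Taking $\psi=\ve_n$ we see that $\LL:=(0,g)$ satisfies $\dual{\LL}{\ve_n}=1$.

\smallskip
\emph{Step 3: the Dirichlet part.}
Consider all intervals $J$ of some generation $k\ge1$ on which $h_k=0$ and $h_{k-1}>0$. They are disjoint and cover almost all of $[0,1)$. We divide each $J\times[0,1)^{n-2}$ into cubes $Q$ of side $l_Q=|J|$ and centre $c_Q$. Given $0<\e<1/4$, let
$$
\Ga_0:=\bigcup_Q\,\{(x',0):|x'-c_Q|<\e\,l_Q\}\,.
$$
For every $k$, all but finitely many of the cubes lie in $X_k:=\{h_k>0\}\times[0,1)^{n-2}$. Hence $S$ is contained in the union of countably many $(n-2)$-dimensional spheres and of $\bigcap_k\ol X_k\times\{0\}$. So $\hn(S)=0$. In each open cube the complement of the closed disc lies in $\Ga_1$, which shows that $S=\partial\Ga_1$.

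Let $\psi\in H^1(\Om;\Rn)$ vanish on $\Ga_0$. The trace and Poincar\'e inequalities give, by scaling,
$$
\int_Q|\psi(x',0)|^2\,dx'\le C_\e\,l_Q\int_{Q\times(0,l_Q)}|\nabla\psi|^2\,dx\,.
$$
Up to a null set, $X_k$ is the union of the cubes with $l_Q<4^{-k}$. Therefore
$$
\int\mu_k(x')|\psi(x',0)|\,dx'\le C_\e\,(k+1)\,2^{-k}\|\nabla\psi\|_2\to0\,.
$$
Passing to the limit in (\ref{greenk}) we obtain (\ref{H1equil}).

\smallskip
\emph{Step 4: a collapse mechanism.}
Let $\beta\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)\subset\Rn$, and set
$$
b:=D_1(x_1\beta)\,\ve_n-D_n(x_1\beta)\,\ve_1\,,\qquad
v(x):=\ve_n-\sum_Qb\Big(\frac{x-(c_Q,0)}{\e\,l_Q}\Big)\,.
$$
The field $b$ is divergence free and equals $\ve_n$ on $B(0,1)$. The terms of the series have disjoint supports, contained in $\{y<1\}$. Since $\sum_Ql_Q^{n-1}=1$, the series converges in $W^{1,1}(\Om;\Rn)$, and $\|Ev\|_1\le C\e^{n-1}$. We have $\div v=0$, $v=0$ on $\Ga_0$, and $v=\ve_n$ on the support of $g$. Thus $(v,0,Ev)\in Z$ and $\dual{\LL}{v}=1$, so that $\theta(\LL)\ge\e^{1-n}/C$.

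The fields $\varrho$ and $g$ do not depend on $\e$. We first multiply them by a positive constant, so that $\|\varrho_D\|_\infty\le r_K/2$. We then choose $\e$ so small that $\theta(\LL)>1$. The last assertion follows from Theorem~\ref{main}(b).
\end{proof}

\begin{remark}
By Proposition~\ref{euler} and Theorem~\ref{limit}(b), the field $\varrho$ does not balance $\LL$. So this configuration is not admissible in the sense of \cite{FG} and \cite{BF}. Theorems~\ref{main}(a) and~\ref{rate} nevertheless apply to it, for all loads with $\theta<1$.
\end{remark}

\subsection{Forces at the limit load}
When $\theta=1$, the load alone does not decide whether an evolution exists.

\begin{theorem}\label{ex:limit}
Let $\Om=(0,1)^n$ and $\Ga_0=\{0\}\times(0,1)^{n-1}$. Let $K$ be the unit ball of $\MD$ and let $\C$ be the identity. Set $\sigma_0:=\sqrt2\,\ve_1\odot\ve_2$ and $\LL(t):=\LL:=(0,\sigma_0\nu)$. Then $\theta(\LL)=1$, and a quasistatic evolution exists for $w(t)=0$. There is $\hat w\in H^1(\Om;\Rn)$ such that no evolution exists for $w(t)=t\hat w$, for any $T>0$. If $n\ge3$, one can take $\hat w=x_3^2\ve_1$.
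\end{theorem}

\begin{proof}
We have $|\sigma_0|=1$ and $\HH(q)=\|q\|_1$. By Green's formula,
\begin{equation}\label{const}
\dual{\LL}{v}-\dual{\sigma_0}{\eta}=\int_{\Om\cup\Ga_0}\sigma_0:dq\qquad\hbox{for every }z\in Z\,.
\end{equation}
So $\sigma_0\in\St(\LL)$. The field $v_0:=\sqrt2\,x_1\ve_2$ vanishes on $\Ga_0$ and satisfies $Ev_0=\sigma_0$. Hence $\theta(\LL)=1$, and the constant map $(v_0,\sigma_0,0)$ is an evolution for $w=0$.

Let $\sigma\in\St(\LL)$. Then $\dual{\sigma}{\sigma_0}=\dual{\LL}{v_0}=1$ and $|\sigma_D|\le1$, so $\sigma_D=\sigma_0$. Since $\div\sigma=0$, the pressure is constant. Testing with $x_1\ve_1$ shows that it is zero. Thus $\St(\LL)=\{\sigma_0\}$.

Suppose that an evolution exists for $w(t)=t\hat w$. Then $e(t)=\sigma_0$ for every $t$. Let $\tilde u:=u(T)-u(0)$ and $q:=p(T)-p(0)$. We apply (\ref{const}) to $(\tilde u-T\hat w,-TE\hat w,q)$ and use (qs2):
$$
\|q\|_1\le\D_\HH(p;0,T)=\int_{\Om\cup\Ga_0}\sigma_0:dq\,.
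$$
Therefore $E\tilde u=q=\sigma_0|q|$ in $\Om$. In particular $E_{11}\tilde u=0$, so $\tilde u_1$ does not depend on $x_1$. Since $\tr q=0$ on $\Ga_0$, we conclude that $\tilde u_1(x)=T\hat w_1(0,x_2,\dots,x_n)$.

If $n\ge3$, we also have $D_3^2\tilde u_1=2D_3E_{13}\tilde u-D_1E_{33}\tilde u=0$. This excludes $\hat w=x_3^2\ve_1$. If $n=2$, we integrate $D_2\tilde u_1=2E_{12}\tilde u-D_1\tilde u_2$ against a test function of $x_1$. It follows that $\hat w_1(0,\cdot)$ has bounded variation. This excludes every $\hat w\in H^1(\Om;\R^2)$ whose first component has an unbounded trace on $\Ga_0$.
\end{proof}

\end{document}
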